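\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[headings]{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Max}{Max}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{A direct proof of the Completely Prime Ideal Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reyes's \emph{Completely Prime Ideal Principle} says that a right ideal maximal
outside a right Oka family is completely prime. We shorten his argument to a direct
proof in three sentences. The gain for this implication is modest, and an example
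shows that the number of appeals to the hypotheses cannot be lowered. The
intermediate step of the direct proof gives larger savings elsewhere: it yields the
principle for comonoform right ideals at once, and it leads to proofs of the
converses of both principles that need no module extensions, injective hulls, or
torsion theories.
\end{abstract}

\maketitle

\section{Introduction}

In a commutative ring, an ideal that is maximal among those lacking some good
property is very often prime. This is the mechanism behind I.\,S.~Cohen's
theorem~\cite[Thm.~2]{Cohen} that finite generation of all ideals can be tested on
the primes. T.\,Y.~Lam and M.\,L.~Reyes traced many such results to one closure
condition on a family of ideals, the \emph{Oka property}~\cite[Thm.~2.4]{LR}. Reyes
then extended their theorem to right ideals in arbitrary
rings~\cite[Thm.~3.4]{Reyes}.

\begin{theorem}[Reyes]
\label{intro theorem}
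If $\F$ is a right Oka family in a ring $R$, then a right ideal that is maximal among
those outside $\F$ is completely prime.
\end{theorem}

The simplest earlier proof known to us is the original one. The
sequel~\cite{Reyes2} quotes the result, and the two-sided version in~\cite{Reyes3}
is proved on the same pattern. Reyes supposes that a pair of elements $a,b$ violates
the primeness of the right ideal $P$, checks that two associated right ideals both
contain $P$ strictly, and derives the contradiction $P\in\F$.

We start instead from a fact that does not mention primeness: \emph{no nonzero
element of $R/P$ has its annihilator in $\F$}. By maximality, no such annihilator can
be strictly larger than $P$, and this is exactly what it means for $P$ to be
completely prime (\S\ref{prime section}). The resulting proof, given
in~\S\ref{CPIP section}, dispenses with the hypothetical counterexample, the element
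$b$, and the verification of one of the two strict inclusions.

This is a streamlining of Reyes's argument, which was already only a few lines long.
We have not found a simpler proof based on a different idea. Both proofs use the Oka
property once and maximality twice, so by that count ours is no improvement;
Example~\ref{minimal example} shows that no proof can be. The fact about annihilators
is also due to Reyes. It occurs at the end of the proof of~\cite[Thm.~6.10]{Reyes},
and it underlies his Point Annihilator Set Theorem~\cite[\S4]{Reyes2}.

The benefit of putting that fact first is more visible in the companions of
Theorem~\ref{intro theorem}. Its converse is obtained in~\cite[Prop.~4.11]{Reyes}
from the theory of extension-closed classes of cyclic modules, together with a
description of completely prime right ideals by endomorphisms.
Proposition~\ref{converse} uses the same family of right ideals, but needs only the
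associative law. In~\S\ref{comonoform section} we treat the principle for
divisible families and its converse, which in~\cite[\S6]{Reyes} pass through a
lemma on ideal quotients and through Gabriel filters cogenerated by injective
modules. Closely related arguments for monoform objects of abelian categories were
given by R.~Kanda~\cite[Thms.~2.5 and~2.9]{Kanda}. None of the proofs below relies
on a cited result.

\subsection*{Conventions}

The letter $R$ denotes an associative ring with identity, and modules are unital
right modules. If $\F$ is a set of right ideals, then $\F'$ is the set of right ideals
not in $\F$, and $\Max(\F')$ is the set of maximal members of $\F'$ under inclusion.
For a right ideal $I$ and $a\in R$, we write $a^{-1}I:=\{r\in R: ar\in I\}$. This
right ideal is the annihilator of $a+I\in R/I$, and associativity gives
\begin{equation}
\label{associativity}
a^{-1}(x^{-1}I)=(xa)^{-1}I \qquad (a,x\in R).
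\end{equation}

\section{Completely prime right ideals}
\label{prime section}

We begin with the notion of primeness introduced in~\cite[Def.~2.1]{Reyes}.

\begin{definition}
A right ideal $P\neq R$ is \emph{completely prime} if
\begin{equation}
\label{prime condition}
a\notin P \text{ and } aP\subseteq P \implies a^{-1}P=P.
\end{equation}
\end{definition}

Since $aP\subseteq P$ means $P\subseteq a^{-1}P$, and $ab\in P$ means $b\in a^{-1}P$,
this is the same as the more familiar form of the definition: if $aP\subseteq P$ and
$ab\in P$, then $a\in P$ or $b\in P$. (Reyes states both forms.) It can also be read
in terms of the set
\[
\A(P):=\{a^{-1}P : a\in R\setminus P\}
\]
of annihilators of nonzero elements of $R/P$. When $P\neq R$ this set contains
$P=1^{-1}P$, and~\eqref{prime condition} says that \emph{$P$ is a maximal member of
$\A(P)$}.

\section{The Completely Prime Ideal Principle}
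\label{CPIP section}

The families to which the principle applies are those of~\cite[Def.~3.1]{Reyes}.

\begin{definition}
A set $\F$ of right ideals is a \emph{right Oka family} if $R\in\F$ and
\begin{equation}
\label{Oka}
I+aR\in\F \text{ and } a^{-1}I\in\F \implies I\in\F
\end{equation}
for all right ideals $I$ and all $a\in R$.
\end{definition}

Here is Theorem~\ref{intro theorem}, with the intermediate step recorded for later
use.

\begin{theorem}[Completely Prime Ideal Principle]
\label{CPIP}
If $\F$ is a right Oka family and $P\in\Max(\F')$, then $a^{-1}P\notin\F$ for every
$a\notin P$, and $P$ is completely prime.
\end{theorem}

\begin{proof}
As $R\in\F$, we have $P\neq R$. If $a\notin P$, then $P+aR\in\F$ by maximality, so
$a^{-1}P\notin\F$ by~\eqref{Oka}. If also $aP\subseteq P$, that is,
$P\subseteq a^{-1}P$, then maximality gives $a^{-1}P=P$.
\end{proof}

The first assertion says that $\F\subseteq\A(P)'$. This upper bound is itself a right
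Oka family, which gives the converse.

\begin{proposition}
\label{converse}
A right ideal $P$ is completely prime iff $P\in\Max(\F')$ for some right Oka family
$\F$. In that case $\A(P)'$ is the largest such family.
\end{proposition}

\begin{proof}
A completely prime $P$ is maximal in $\A(P)$. So by Theorem~\ref{CPIP}, we need only
show that $\A(P)'$ is right Oka. It contains $R$, since $1\notin x^{-1}P$ when
$x\notin P$. To check the contrapositive of~\eqref{Oka}, let $I=x^{-1}P$ with
$x\notin P$, and let $a\in R$. If $xa\in P$, then $I+aR=I\in\A(P)$. If $xa\notin P$,
then $a^{-1}I=(xa)^{-1}P\in\A(P)$ by~\eqref{associativity}.
\end{proof}

Could a proof of Theorem~\ref{CPIP} make fewer appeals to its hypotheses? Count each
use of~\eqref{Oka} for a particular pair $(I,a)$ as one appeal, and likewise each use
of maximality, ``$J\supsetneq P\implies J\in\F$,'' for a particular $J$. A small
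commutative ring shows that all three appeals above are needed.

\begin{example}
\label{minimal example}
Let $R=\mathbb{Z}/6\mathbb{Z}$, whose ideals are $0$, $2R$, $3R$, and $R$. The ideal
$P=0$ is not prime, so a proof must exclude $0\in\Max(\F')$. The
implication~\eqref{Oka} has its conclusion among its premises if $a\in I$, if $a$ is
a unit, or if $I$ is prime and $a\notin I$. The remaining cases have $I=0$ and
$a\in\{2,3,4\}$, and each of them reads
\[
2R\in\F \text{ and } 3R\in\F \implies 0\in\F.
\]
Now consider the families $\{R,3R\}$, $\{R,2R\}$, and $\{R,2R,3R\}$, all of which
contain $R$ and omit $0$. The first satisfies every hypothesis except maximality at
$J=2R$, the second every hypothesis except maximality at $J=3R$, and the third every
hypothesis except the displayed implication. Hence any proof, specialized to this
ring, must use~\eqref{Oka} for some pair $(P,a)$, and must use maximality at both
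$P+aR$ and $a^{-1}P$.
\end{example}

\section{Comonoform right ideals and divisible families}
\label{comonoform section}

One further closure condition on $\F$ leads to a stronger conclusion. We use the
definitions of~\cite[\S6]{Reyes}, describing monoform modules by homomorphisms as
in~\cite{GordonRobson} and~\cite[\S2]{Reyes2}.

\begin{definition}
A module $M\neq0$ is \emph{monoform} if each homomorphism from a submodule of $M$ into
$M$ is zero or injective. We call a right ideal $P$ \emph{comonoform} when $R/P$ is
monoform. A set $\F$ of right ideals is \emph{divisible} if $y^{-1}J\in\F$ whenever
$J\in\F$ and $y\in R$.
\end{definition}

The first assertion of Theorem~\ref{CPIP} does not require $aP\subseteq P$. For that
reason it also proves Reyes's second principle~\cite[Thm.~6.10]{Reyes}.

\begin{theorem}[Reyes]
\label{divisible principle}
If $\F$ is a divisible right Oka family and $P\in\Max(\F')$, then $P$ is comonoform.
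\end{theorem}

\begin{proof}
Let $f$ map a submodule of $R/P$ into $R/P$, with kernel $J/P\neq0$, so that $J\in\F$.
If $f(y+P)=x+P$, then $x^{-1}P=y^{-1}J\in\F$, whence $x\in P$ by Theorem~\ref{CPIP}.
Thus $f=0$, and the nonzero module $R/P$ is monoform.
\end{proof}

\begin{remark}
\label{density}
The condition verified in~\cite{Reyes} is that all nonzero submodules of $R/P$ are
dense. Explicitly: \emph{if $J\supsetneq P$ is a right ideal and
$y^{-1}J\subseteq x^{-1}P$, then $x\in P$}. This follows directly when $P$ is
comonoform as defined above. Indeed, the inclusion makes
\[
(J+yR)/P\longrightarrow R/P,\qquad j+yr+P\longmapsto xr+P \quad (j\in J,\ r\in R)
\]
a well-defined homomorphism. It kills $J/P\neq0$, so it is zero, and $x\in P$.
\end{remark}

We finish with the converse of Theorem~\ref{divisible principle}. As in
Proposition~\ref{converse}, we take the largest family that Theorem~\ref{CPIP} allows,
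namely the largest divisible subset of $\A(P)'$:
\[
\D(P):=\{I : y^{-1}I\notin\A(P)\text{ for all }y\in R\}.
\]

\begin{proposition}
A right ideal $P$ is comonoform iff $P\in\Max(\F')$ for some divisible right Oka
family $\F$. In that case $\D(P)$ is the largest such family.
\end{proposition}

\begin{proof}
Given such an $\F$, the right ideal $P$ is comonoform by
Theorem~\ref{divisible principle}, and $\F\subseteq\D(P)$ by Theorem~\ref{CPIP}.
Conversely, let $P$ be comonoform. Then $P\notin\D(P)$ because $1^{-1}P\in\A(P)$, while
every $J\supsetneq P$ lies in $\D(P)$ by Remark~\ref{density}. The family $\D(P)$
contains $R$ and is divisible by~\eqref{associativity}, so only~\eqref{Oka} remains.

Suppose that $I+aR\in\D(P)$ and $I\notin\D(P)$, say $y^{-1}I=x^{-1}P$ with
$x\notin P$. Then $y^{-1}(I+aR)$ strictly contains $y^{-1}I$, so $yr-as\in I$ for some
$r\notin y^{-1}I$ and $s\in R$. Hence $xr\notin P$, and~\eqref{associativity} gives
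\[
s^{-1}(a^{-1}I)=(as)^{-1}I=(yr)^{-1}I=(xr)^{-1}P\in\A(P).
\]
Therefore $a^{-1}I\notin\D(P)$, as required.
\end{proof}

Reyes's route through injective hulls shows in addition that $\F$ can be chosen to be
a right Gabriel filter~\cite[Prop.~6.21]{Reyes}. We do not reprove that refinement.

\end{document}
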